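# Nucleon mass and parity doubling in AdS/QCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** We remove the adjustable Yukawa coupling from the two-spinor model of baryons in AdS/QCD. The quark-mass and condensate terms of the QCD nucleon correlator fix it to be $g=4\pi\sqrt{2/3}$. The nucleon mass then follows from the meson sector, and is 0.91–1.15 GeV for the meson parameters originally used with the model. Without expanding in $g$, we prove that the even state is the lighter one in every parity doublet, and that the splittings add up to the nucleon mass minus a wall term. The $N^*N\pi$ couplings fall in proportion to the splittings, but the doublets do not become chiral multiplets. For soft walls with linear trajectories, parity doubling holds asymptotically if and only if the Yukawa term does not contribute to the Regge slope.

## I. Introduction

Quantum chromodynamics (QCD) generates nearly all of the nucleon mass dynamically, and it breaks chiral symmetry spontaneously. The breaking splits states of opposite parity, yet many excited nucleons come in almost degenerate pairs. It has been proposed that the symmetry is effectively restored high in the spectrum [1], and the idea has been disputed [2]. Models in which a whole tower of states can be treated analytically are therefore useful.

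The AdS/CFT correspondence [3] supplies such models. In AdS/QCD [4,5] the chiral currents and the quark bilinear are described by fields in a slice of AdS$_5$. The bulk gauge coupling is not fitted, but is fixed by the short-distance behavior of a QCD correlator.

Hong, Inami and Yee [6] added nucleons as two bulk spinors with a Yukawa coupling $g$. They fitted $g$ to the nucleon mass and found numerically three parity doublets, with shrinking splittings and small pion couplings. Later studies improved the spectrum by moving the wall [7] or softening it [8,9]. All of these fit the Yukawa coupling. In the hard wall alone the values include 8.67 and 14.4 [6], 9.3 [10] and 32.8 [7].

The closest analytic study is that of Kim, Kim and Yakhshiev [11], who reduced the mode equations to Schrödinger form and obtained the parity ordering in a small-coupling approximation. The normalization of the chirality-conserving correlator was matched to QCD in [12]. The dependence of a solitonic baryon mass on the condensate was compared with Ioffe's formula in [13].

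In this paper we determine $g$ from QCD (section II) and derive exact results for the full tower of masses (section III) and pion couplings (section IV). In section V we find which soft walls preserve the doubling. As in [4–6], the bulk is treated at tree level and the matching is at leading order in $\alpha_s$.

## II. Holographic nucleons and the chiral condensate

We take $ds^2=(dx^2-dz^2)/z^2$ with $0<z\le z_m$. The bifundamental scalar has kinetic term ${\rm Tr}|DX|^2$ and vacuum value $X_0=\frac12(Mz+\sigma z^3)$. The spinors $N_1$ and $N_2$ transform as $(2,1)$ and $(1,2)$ under $SU(2)_L\times SU(2)_R$, with [6]

$$\mathcal L=\bar N_1(i\Gamma^M\nabla_M-\nu)N_1+\bar N_2(i\Gamma^M\nabla_M+\nu)N_2-g(\bar N_2XN_1+{\rm h.c.}).\tag{1}$$

Here $\nu=5/2$, and $N_{1R}=N_{2L}=0$ at $z_m$.

For a mode of mass $m$ and parity $P$, write the profiles as $(f_{1L},f_{1R},f_{2L},f_{2R})=z^2(u,Pw,-w,Pu)$ and set $E=Pm$. The mode equations of [6] become

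$$H\binom uw=E\binom uw,\qquad H=\begin{pmatrix}\phi&\partial_z+W\\-\partial_z+W&-\phi\end{pmatrix},\qquad w(z_m)=0,\tag{2}$$

with $u\propto z^\nu$ at the origin and

$$W=\frac\nu z,\qquad \phi=\phi_0+\gamma z^2,\qquad \phi_0=\frac{gM}2,\qquad\gamma=\frac{g\sigma}2 .\tag{3}$$

Absorbing $P$ into the right-handed 4D spinor, we regard each mode as a Dirac field $\psi_k$ of signed mass $E_k$.

There are two nucleon currents of dimension 9/2 and definite axial charge. Their left-handed parts have the forms $q_L(q_Rq_R)$ and $q_L(q_Lq_L)$. The correlator of the second flips chirality only at third order in the symmetry breaking, whereas (1) does so at first order. We therefore identify the boundary operator with the first, which is Ioffe's current. To first order in $m_q$ and $\langle\bar qq\rangle$ its correlator is [14]

$$\Pi(p)=-\frac{\ln(-p^2)}{64\pi^4}\left(\not p\,p^4+2m_q\,p^4-16\pi^2\langle\bar qq\rangle\,p^2\right).\tag{4}$$

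In the bulk, the correlator is proportional to $\mathcal G(\not p)$. Here $\mathcal G(E)$ is the response in the solution of (2) with unit source,

$$w=z^{-5/2}(1+s_1z^2+s_2z^4+\dots),\qquad u=z^{-3/2}(r_0+r_1z^2)+z^{5/2}(\mathcal G-\mathcal P\ln z)+\dots\tag{5}$$

With $E_\pm=E\pm\phi_0$, substitution gives

$$r_0=\frac{E_+}4,\quad s_1=\frac{E_-r_0}2,\quad r_1=\frac{E_+s_1+\gamma}2,\quad s_2=\frac{E_-r_1-\gamma r_0}4,\quad \mathcal P=E_+s_2+\gamma s_1 .$$

Hence

$$64\,\mathcal P=E_+^3E_-^2+4\gamma E_+(4E_--E_+)=E^5+\phi_0E^4+12\gamma E^2+\dots,\tag{6}$$

where the dots are of higher order in $\phi_0$ and $\gamma$.

At large $Q^2=-E^2$ the effect of the wall is exponentially small. At each order in $\phi_0$ and $\gamma$ the solution is then a power of $Q$ times a function of $Qz$, so $\mathcal G$ contains $-\frac12\mathcal P\ln Q^2$. Comparing with (4),

$$\phi_0=2m_q,\qquad \gamma=\frac{4\pi^2}{3}\,|\langle\bar qq\rangle| .\tag{7}$$

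The model obeys $f_\pi^2m_\pi^2=2M\sigma$ [4], so the Gell-Mann–Oakes–Renner relation requires $M\sigma=m_q|\langle\bar qq\rangle|$. Since $g^2=4\phi_0\gamma/(M\sigma)$, we obtain

$$\boxed{\,g=4\pi\sqrt{2/3}\simeq10.26\,}\tag{8}$$

The matching is overdetermined, which provides a test. It also gives $\zeta\equiv M/m_q=4/g$, or $\zeta^2=3/(2\pi^2)$, and $\zeta$ can be found independently from the mesons. A quark mass carrying momentum $Q$ produces $2X_0=\zeta m_qQz^2K_1(Qz)$, whose $z^3$ coefficient contains $\frac14\zeta m_qQ^2\ln Q^2$. Because $-\langle\bar qq\rangle=\zeta\sigma$, the one-flavor scalar correlator is $\frac14\zeta^2Q^2\ln Q^2$. Its QCD value, $\frac{3}{8\pi^2}Q^2\ln Q^2$, gives the same $\zeta^2=3/(2\pi^2)$. Thus one coupling reproduces both symmetry-breaking terms in (4). (The value of $\zeta^2$ often quoted [15] is half of this. Equation (8) was obtained without using $\zeta$.)

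## III. Analysis of the spectrum

We introduce the Prüfer angle, $\tan\vartheta=w/u$, which obeys

$$\vartheta'=E-W\sin2\vartheta-\phi\cos2\vartheta,\qquad\vartheta(0)=0 .\tag{9}$$

For a trial angle $\vartheta_t$ vanishing at the origin, define $\mathcal E(z)=\vartheta_t'+W\sin2\vartheta_t+\phi\cos2\vartheta_t$. The difference $\vartheta-\vartheta_t$ solves a linear first-order equation with source $E-\mathcal E$. It therefore has the sign of the source, if that sign is constant. In particular $\vartheta$ increases with $E$.

We label the levels by $\vartheta(z_m;E_k)=k\pi$. For $\phi\ge0$, not identically zero, the $E=0$ solution is trapped in $-\pi/2<\vartheta\le0$ and ends below zero. Hence $E_{-1}<0<E_0$. The nucleon mass is $m_N=E_0$, and the excited masses are $m_n^\pm=\pm E_{\pm n}$ for $n\ge1$.

Consider first the chiral limit. We use units $z_m=1$, so that $\phi=\kappa z^2$ with $\kappa=\gamma z_m^3$. The trial function $\tan\vartheta_t=r=\kappa z(1-z^2)/8$ satisfies both boundary conditions, so $E_0$ lies between the extremes of $\mathcal E$. We find

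$$0\le\tfrac34\kappa-\mathcal E=\frac{(\frac34\kappa+\phi)\,r^2}{1+r^2}\le\frac{\kappa^3}{64}\left(\frac19+\frac1{16}\right).$$

Therefore

$$\frac34\kappa-\frac{\kappa^3}{368}<m_Nz_m<\frac34\kappa .\tag{10}$$

The upper bound reads $m_N<\pi^2|\langle\bar qq\rangle|z_m^2$ and is a holographic counterpart of Ioffe's formula. In the parametrization $\sigma=\sqrt2\,\xi/(g_5z_m^3)$ of [5,6], with $g_5=2\pi$, Eq. (8) gives $\kappa=2\xi/\sqrt3$. Table I evaluates (10). No baryon datum enters it.

| Meson parameters | $z_m^{-1}$ (GeV) | $\kappa$ | $m_N$ (GeV) |
|---|---|---|---|
| $\xi=3.4$ [6] | 0.33 | 3.93 | 0.91–0.98 |
| $\xi=3.7$ [6] | 0.33 | 4.27 | 0.98–1.06 |
| $\xi=4.0$ [6] | 0.33 | 4.62 | 1.05–1.15 |
| Model A of [4], $\sigma^{1/3}=327$ MeV | 0.323 | 5.32 | 1.15–1.29 |
| Model B of [4], $\sigma^{1/3}=308$ MeV | 0.346 | 3.62 | 0.89–0.94 |

*Table I. Bounds (10) on the nucleon mass in the chiral limit, with $g$ given by (8).*

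For the excited states we follow [11] and put $w=\sqrt{|E-\phi|}\,y$. For $E<0$ or $E>\max\phi$ this gives

$$h(E)\,y\equiv-y''+(W^2-W'+U_E)\,y=E^2y,\tag{11}$$

$$U_E=\phi^2-\frac{W\phi'-\phi''/2}{E-\phi}+\frac{3\phi'^2}{4(E-\phi)^2}.\tag{12}$$

For (3), $W\phi'-\phi''/2=4\gamma$. Let $\lambda_n(E)$ be the $n$th Dirichlet eigenvalue of $h(E)$. At a zero of $w$ we have $\vartheta'=E-\phi$, so $\vartheta$ crosses multiples of $\pi$ in one direction only. Sturm's oscillation theorem then gives two facts:

- $\lambda_n(\pm m_n^\pm)=(m_n^\pm)^2$.
- For $m>\max\phi$, the sign of $m_n^+-m$ is that of $\lambda_n(m)-m^2$.

Without $U_E$ the eigenvalues would be $j_n^2$, where $j_n=6.380,\,9.761,\dots$ are the zeros of $J_3$.

We now show that in the chiral limit, for $0<\kappa\le5.5$,

$$m_N<m_1^+<m_1^-<m_2^+<m_2^-<\cdots .\tag{13}$$

This range contains every row of Table I.

Set $m=m_n^-$. Since $U_{-m}>0$, we have $m>j_n>\kappa$. From (12),

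$$\Delta U\equiv U_{-m}-U_m=\frac{4\kappa}{m}\,\frac{2-5t}{(1-t)^2},\qquad t=\frac{\phi^2}{m^2}.\tag{14}$$

If $m^2\ge5\kappa^2/2$, then $\Delta U>0$ in the interior. Hence $\lambda_n(m)<\lambda_n(-m)=m^2$, and $m_n^+<m_n^-$. This criterion holds for any $\kappa$, and for $\kappa\le5.5$ it covers all $n\ge2$.

For $n=1$, $\Delta U$ may change sign once, from positive to negative, at some $z_1$. Let $y>0$ be the ground state of $h(-m)$, and let $y_t=z^{7/2}(1-z^2)$. Their Wronskian vanishes at both ends, and

$$(y'y_t-yy_t')'=yy_t\left[U_{-m}-m^2+\frac{16}{1-z^2}\right].$$

The bracket is increasing, since $dU_{-m}/d(z^2)\ge-4\kappa^2/m^2>-3$. The Wronskian is therefore negative, and $y/y_t$ decreases. It follows that $\int\Delta U\,y^2\ge(y/y_t)^2|_{z_1}\int\Delta U\,y_t^2$.

Expanding (14) in powers of $\rho=\kappa^2/m^2<3/4$,

$$\frac m{4\kappa}\int_0^1\Delta U\,y_t^2\,dz=\sum_{k\ge0}\frac{(2-3k)\,\rho^k}{(2k+4)(2k+5)(2k+6)}\ \ge\ \frac1{60}-\frac1{180}\frac{\rho}{1-\rho}>0 .\tag{15}$$

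Here we used that the coefficients with $k\ge1$ are at most $1/180$ in magnitude, the largest being at $k=2$. With $y$ as a trial state for $h(m)$, we get $\lambda_1(m)<m^2$. Thus $m_1^+<m_1^-$.

It remains to separate successive doublets. At $m=m_n^-$,

$$U_{-m}\le\kappa^2+\frac{19\kappa}{4m}<34.4,\qquad U_m\ge-\frac{8\kappa}m>-6.9 .$$

The second bound is immediate where $\phi\le m/2$. Elsewhere, minimizing over $1/(m-\phi)$ gives $U_m\ge-4\kappa/(3\phi)$. Since $j_{n+1}-j_n>\pi$, we have $j_{n+1}^2-j_n^2>49$. Hence $\lambda_{n+1}(m)>\lambda_n(-m)=m^2$, so $m_n^-<m_{n+1}^+$. This completes the proof of (13).

We now restore $z_m$ and allow any $\gamma$ and $\phi_0\ge0$. As $U_E$ is bounded at large $|E|$, we have $(m_n^\pm)^2=j_n^2/z_m^2+O(1)$. Expanding (12) then gives, uniformly in $z$,

$$U_{-m_n^-}-U_{m_n^+}=4\gamma\left(\frac1{m_n^+}+\frac1{m_n^-}\right)+O(n^{-3}).$$

By the min-max principle, $(m_n^-)^2-(m_n^+)^2$ equals the same expression. With (7),

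$$m_n^--m_n^+=\frac{16\pi^2}{3}\,\frac{|\langle\bar qq\rangle|}{m_n^+m_n^-}+O(n^{-4}).\tag{16}$$

The leading term agrees with the small-coupling formula of [11]. We see that it is asymptotically exact at every coupling, and that its coefficient is fixed by the condensate.

The splittings also obey an exact sum rule,

$$\boxed{\,m_N=\frac{\phi(0)+\phi(z_m)}2+\sum_{n\ge1}(m_n^--m_n^+)\,}\tag{17}$$

It is a trace formula of Gelfand–Levitan type [16]. We derive it for any $\nu>1/2$, any smooth $W-\nu/z$ vanishing at the origin, and any smooth $\phi\ge0$, not identically zero, with $\phi'(0)=0$. It therefore survives anomalous dimensions and deformations of the metric. In this class $U_E-\phi^2=O(1/E)$, so the min-max argument gives $m_n^--m_n^+=O(n^{-2})$.

Let $F(E)=w(z_m;E)$, with $u\simeq z^\nu$ at the origin. This is an entire function of exponential type, with simple zeros at the $E_k$. Hadamard's theorem gives

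$$F=Ce^{aE}(E-m_N)\prod_n\left(1-\frac E{m_n^+}\right)\left(1+\frac E{m_n^-}\right)$$

with $a$ real. For $q>0$, therefore,

$$-\frac{F(iq)}{F(-iq)}=\exp 2i\Big\{aq+\arctan\frac{m_N}q+\sum_n\Big[\arctan\frac{m_n^+}q-\arctan\frac{m_n^-}q\Big]\Big\}.\tag{18}$$

Each bracket is bounded by $|m_n^--m_n^+|/q$. By dominated convergence, the braces equal $aq+[m_N-\sum(m_n^--m_n^+)]/q+o(1/q)$.

We can also evaluate the ratio from (11), continued to complex $E$. With $y\simeq z^{\nu+1}$ at the origin,

$$F(E)=\frac{E}{2\nu+1}\sqrt{\Big(1-\frac{\phi(0)}E\Big)\Big(1-\frac{\phi(z_m)}E\Big)}\;y(z_m).$$

At $E=\pm iq$ put $y=Yf$, where $Y$ solves (11) with $U_E$ replaced by $\phi^2$. The function $Y$ is the same for both signs, and $Y'/Y\ge q/2$ at large $q$. We have

$$f(z)=1+\int_0^zds\left[\int_s^z\frac{Y^2(s)}{Y^2(s')}\,ds'\right](U_E-\phi^2)(s)\,f(s).\tag{19}$$

The kernel is at most $1/q$, and $U_E-\phi^2=O(1/q)$. Hence $f=1+O(q^{-2})$, and

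$$-\frac{F(iq)}{F(-iq)}=\exp\left[\frac{i\,(\phi(0)+\phi(z_m))}{q}+O(q^{-2})\right].\tag{20}$$

Comparing with (18) gives $a=0$ and proves (17). For the model (3), with (7),

$$m_N=2m_q+\frac{2\pi^2}{3}|\langle\bar qq\rangle|\,z_m^2+\sum_{n\ge1}(m_n^--m_n^+).\tag{21}$$

As a check, at first order in $\gamma$ the splittings are $4\gamma z_m^2/j_n^2$. Rayleigh's sum $\sum j_n^{-2}=1/16$ then gives $m_N=(\frac12+\frac14)\gamma z_m^2$, in agreement with (10).

## IV. Pion couplings of the excited nucleons

We work in the chiral limit, in the gauge where $X$ is real and $A_z=0$. The pion mode is then $\frac12(A_L-A_R)_\mu=\alpha(z)\,\partial_\mu\pi/f_\pi$, where [4]

$$z\left(\frac{\alpha'}{z}\right)'=g_5^2\sigma^2z^4\alpha,\qquad\alpha(0)=1,\qquad\alpha'(z_m)=0 .$$

The profile $\alpha$ is even in $z$, positive and decreasing.

Let $|k\rangle=(u_k,w_k)$ be the normalized modes, and let the Pauli matrices $\tau_i$ act on $(u,w)$. The covariant derivatives in (1) give, up to an overall sign,

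$$\mathcal L_\pi=\frac1{f_\pi}\sum_{k,l}G_{kl}\,\bar\psi_k\gamma^\mu\gamma_5t^a\psi_l\,\partial_\mu\pi^a,\qquad G_{kl}=\langle k|\alpha\tau_3|l\rangle .\tag{22}$$

Since $\{H,\alpha\tau_3\}=2\alpha\phi-\alpha'\tau_1$, the on-shell couplings take the Goldberger–Treiman form

$$g_{kl}=\frac{(E_k+E_l)G_{kl}}{2f_\pi}=\frac{\langle k|\,2\alpha\phi-\alpha'\tau_1\,|l\rangle}{2f_\pi}.\tag{23}$$

To take the limit of high excitation, define $S_0=u^2+w^2$, $S_1=2uw$, $S_3=u^2-w^2$ and $I=ES_0-WS_1-\phi S_3$. Equation (2) implies

$$S_3'=2WS_0-2ES_1,\qquad I'=-W'S_1-\phi'S_3 .\tag{24}$$

For smooth $f$ let $b(z)=\int_0^zf$. Integrating $(bI)'$ gives

$$E\int fS_0=b(z_m)\,[E-\phi(z_m)]\,u(z_m)^2+\int\left[(bW)'S_1+(b\phi)'S_3\right].$$

The last integral is bounded independently of $E$. Taking $f=1$ first, and then general $f$, we obtain for $|k|=n\to\infty$

$$z_mu_k(z_m)^2=1+O(1/n),\qquad\langle k|f|k\rangle=\bar f+O(1/n),\tag{25}$$

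where $\bar f=z_m^{-1}\int_0^{z_m}f\,dz$.

Consider transitions to the nucleon, and let $\Phi=(2\alpha\phi-\alpha'\tau_1)|0\rangle$. Its lower component vanishes at the wall, while the lower component of $H\Phi$ equals $-2\alpha\phi'u_0$ there. Two integrations by parts give

$$E_k^2\,\langle k|\Phi\rangle=2\alpha\phi'u_0u_k\big|_{z_m}+\langle k|H^2\Phi\rangle .$$

There is no term from the origin. Indeed, the components of $\Phi$ are $z^{5/2}$ and $z^{7/2}$ times even analytic functions, and $H$ preserves this form. In particular $H^2\Phi$ is square integrable, so the last term tends to zero by Bessel's inequality. Using (16) and (25), we find for both parities

$$\lim_{n\to\infty}\frac{|g_{\pi NN_n^\pm}|}{m_n^--m_n^+}=\frac{\sqrt{z_m}\,\alpha(z_m)\,|u_0(z_m)|}{2f_\pi}.\tag{26}$$

The excited states thus decouple from the $N\pi$ channel as $1/m_n^2$, in fixed proportion to their splitting. A qualitative correlation of this kind is expected from effective chiral restoration [1].

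Restoration also requires the diagonal pion couplings to vanish and the axial charge between partners to tend to one [1]. Neither happens here. The first identity in (24) gives

$$E_k\langle k|\alpha'\tau_1|k\rangle=\int\left(\alpha'WS_0+\tfrac12\alpha''S_3\right)=O(1).$$

Then (23) and (25) yield

$$|g_{\pi N_n^\pm N_n^\pm}|=\frac{\overline{\alpha\phi}}{f_\pi}+O(1/n),\tag{27}$$

which has a nonzero limit.

For the axial charge, $\{H,\tau_3\}=2\phi$ and $[H,\phi]=i\tau_2\phi'$ imply

$$(E_l^2-E_n^2)\langle l|\tau_3|n\rangle=2\langle l|i\tau_2\phi'|n\rangle .$$

For $l\ne\pm n$ the factor $|E_l^2-E_n^2|$ is at least a constant times $n$. By Bessel's inequality, those components of $\tau_3|n\rangle$ have total norm $O(1/n)$. Also $\langle n|\tau_3|n\rangle=\langle n|\phi|n\rangle/E_n=O(1/n)$. Hence $\tau_3|n\rangle=\pm|-n\rangle+O(1/n)$, and (25) gives

$$|G_{n,-n}|=\bar\alpha+O(1/n),\qquad\bar\alpha<1 .\tag{28}$$

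For $\xi=4$ the power series of $\alpha$ gives $\bar\alpha\simeq0.64$, and a limit of about 2.3 in (27). The masses become degenerate, but the doublets never become chiral multiplets, contrary to the interpretation suggested in [6].

## V. Relation to soft-wall models

For a general warp factor $e^{A}$ the modes still obey (2), now on $0<z<\infty$, with $W=m_5(z)e^{A}$ and $\phi=g(z)X_0e^{A}$. An overall dilaton factor can be absorbed into the spinors. We take $W-\nu/z$ and $\phi$ to be continuously differentiable on $[0,\infty)$. For linear trajectories we assume, at large $z$,

$$W=-\lambda z+a_0+\frac{a_1}z+O(z^{-2}),\qquad\phi=cz+b_0+\frac{b_1}z+O(z^{-2}),\tag{29}$$

with $W'+\lambda$ and $\phi'-c$ of order $z^{-2}$. The constants $\lambda,c\ge0$ are not both zero.

Define $\Lambda=\sqrt{\lambda^2+c^2}$ and $\Theta=\arctan(c/\lambda)\in[0,\pi/2]$, and write $-W+i\phi=\mu e^{i\chi}$. Then $\chi\to\Theta$ and $\chi'=O(z^{-2})$. Moreover

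$$\mu=\mu_0+O(x^{-2}),\qquad \mu_0=\Lambda x-\frac\ell x,\qquad x=z+z_*,$$

for some constants $z_*$ and $\ell$. If $a_0=b_0=0$, then $z_*=0$ and $\ell=(\lambda a_1-cb_1)/\Lambda$.

We show that there is one high level of each parity for each large integer $k$, with

$$\boxed{\,\frac{m_\pm^2}{4\Lambda}-\frac{z_*m_\pm}{\pi}=k+\frac{\nu-\ell}{2}\pm\frac{\Theta}{2\pi}+o(1)\,}\tag{30}$$

Let $s={\rm sgn}\,E$, and fix a large matching point $z_0$, with $x_0=z_0+z_*$. For $z\le K/|E|$ the regular solution tends, after rescaling, to $\sqrt t\,(J_{\nu-1/2}(t),\,sJ_{\nu+1/2}(t))$ with $t=|E|z$. Its angle is $s(t-\nu\pi/2)+O(1/t)$. On $K/|E|\le z\le z_0$, one integration by parts bounds the oscillating terms in (9) by $O(1/K)+o(1)$. Since $K$ is arbitrary,

$$\vartheta(z_0)=Ez_0-\frac{s\nu\pi}2+o(1).\tag{31}$$

For $z\ge z_0$ we make a local chiral rotation, as in [17], by setting $\beta=\vartheta-\chi/2$. Then

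$$\beta'=E+\mu_0\sin2\beta+\eta,\qquad|\eta|\le C/x^2 .\tag{32}$$

With $\eta=0$, the decaying solution is given by Tricomi functions,

$$(u,w)\propto\Big(U(-N,\ell+\tfrac12,\Lambda x^2),\ -\tfrac12Ex\,U(1-N,\ell+\tfrac32,\Lambda x^2)\Big),\qquad N=\frac{E^2}{4\Lambda}.$$

For $N\to\infty$ at fixed $b$ and $t>0$, we have [18]

$$U(-N,b,t)=\frac{\Gamma(N+\frac b2+\frac14)}{\sqrt\pi}\,e^{t/2}t^{\frac14-\frac b2}\left[\cos\Big(2\sqrt{Nt}-\pi N-\frac{\pi b}2+\frac\pi4\Big)+o(1)\right].$$

The angle of this solution is therefore

$$\beta_0(x_0;E)=Ex_0-s\pi\left(N+\frac\ell2\right)+o(1)\pmod\pi .\tag{33}$$

To restore $\eta$, we split the range at $x_1=|E|/(2\Lambda)$. Beyond $x_1$ we have $|\eta|\le\epsilon=O(E^{-2})$. The decaying solution is the limit of solutions integrated inward from $\beta=0$ at large $x$. By comparison, $\beta(x_1)$ lies between $\beta_0(x_1;E+\epsilon)$ and $\beta_0(x_1;E-\epsilon)$. Since $E\epsilon\to0$, such a shift of $E$ changes (33) only by $o(1)$.

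On $[x_0,x_1]$ we have $0<\mu_0\le2|E|/3$ and $\mu_0'>0$. For any solution with $\eta=0$, Eq. (24) gives

$$|I|\ge\frac{|E|S_0}3,\qquad |(\ln|I|)'|\le\frac{3\mu_0'}{|E|}.$$

Thus $S_0$ varies by a bounded factor on this interval. The unperturbed flow preserves area, so $\partial\beta(x)/\partial\beta(x')=S_0(x')/S_0(x)$ is bounded as well. The perturbation on $[x_0,x_1]$ therefore changes $\beta(x_0)$ by at most a constant times $\int(|\eta|+\epsilon)\,dx$, which is $O(1/x_0)+o(1)$.

The mismatch $\vartheta(z_0)-\chi(z_0)/2-\beta(x_0)$ is continuous and strictly increasing in $E$. The levels occur where it is a multiple of $\pi$. Inserting (31) and (33), and letting first $|E|$ and then $z_0$ tend to infinity, gives (30).

By (30), the distance from a level to the nearest level of opposite parity tends to $\Theta/\pi$ of the level spacing. Hence **parity doubling holds asymptotically if and only if $c=0$**. If the Yukawa term alone sets the slope, then $\Theta=\pi/2$, and the two parities alternate at equal distances.

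The models of [8] and [9] both have $\lambda=0$ and $c>0$. The near-degeneracies reported at low levels in [9] therefore cannot continue up the tower. For [8], the published parameters give $\nu=1.3$, $\Lambda=0.288\ {\rm GeV}^2$, $\ell=0.077$ and $z_*=0$. Table II shows that (30) reproduces the spectrum computed there. The comparison also indicates that the two levels assigned in [8] to $N(1440)$ and $N(1535)$ have the reverse parities.

| Parity from (30) | + | − | + | − | + | − | + |
|---|---|---|---|---|---|---|---|
| Eq. (30) | 1.00 | 1.25 | 1.47 | 1.65 | 1.82 | 1.97 | 2.11 |
| Ref. [8] | 0.94 | 1.29 | 1.44 | 1.67 | 1.80 | 1.98 | 2.10 |

*Table II. Masses in GeV from (30), without the $o(1)$ term, and the numerical values of arXiv:1007.2163.*

## VI. Conclusion and outlook

We have shown that QCD fixes the Yukawa coupling of the two-spinor model, in the same way that it fixes the bulk gauge coupling. The nucleon mass, previously an input, becomes a prediction near 1 GeV. The parity ordering holds at every level, and the sum rule (17) ties the splittings exactly to the nucleon mass. The excited states decouple from $N\pi$ at the rate (26), but (27) and (28) show that this is not effective chiral restoration. With linear trajectories, the doubling survives only if the Regge slope comes from the chirally symmetric bulk mass.

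Two known shortcomings of the minimal hard wall remain. With the meson cutoff the first doublet lies near or above 2 GeV. We have also not enlarged the ground-state coupling $g_{\pi NN}$, which is too small in [6]. Our matching omits $\alpha_s$ corrections and mixing with the second nucleon current.

Equations (7) and (30) indicate what a better model should satisfy. Its Yukawa mass should begin as $2m_q+\frac{4\pi^2}{3}|\langle\bar qq\rangle|z^2$ and, if the doubling is to persist, grow more slowly than $z$ in the infrared. It would be interesting to combine such a profile with the Pauli terms of [19].

## References

[1] L. Ya. Glozman, Phys. Rept. 444, 1 (2007); arXiv:0706.3288.

[2] M. Shifman and A. Vainshtein, Phys. Rev. D 77, 034002 (2008).

[3] J. M. Maldacena, Adv. Theor. Math. Phys. 2, 231 (1998); S. S. Gubser, I. R. Klebanov and A. M. Polyakov, Phys. Lett. B 428, 105 (1998); E. Witten, Adv. Theor. Math. Phys. 2, 253 (1998).

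[4] J. Erlich, E. Katz, D. T. Son and M. A. Stephanov, Phys. Rev. Lett. 95, 261602 (2005).

[5] L. Da Rold and A. Pomarol, Nucl. Phys. B 721, 79 (2005).

[6] D. K. Hong, T. Inami and H.-U. Yee, Phys. Lett. B 646, 165 (2007), hep-ph/0609270.

[7] P. Zhang, Phys. Rev. D 81, 114029 (2010).

[8] P. Zhang, JHEP 05 (2010) 039; arXiv:1007.2163.

[9] Z. Fang, D. Li and Y.-L. Wu, arXiv:1602.00379.

[10] Y. Kim, C.-H. Lee and H.-U. Yee, Phys. Rev. D 77, 085030 (2008).

[11] H.-C. Kim, Y. Kim and U. Yakhshiev, JHEP 11 (2009) 034.

[12] A. Ballon-Bayona and A. S. da Silva Junior, arXiv:2402.17950; see also A. S. da Silva Junior, J. M. Z. Pretel and H. Boschi-Filho, arXiv:2607.26319.

[13] A. Gorsky, P. N. Kopnin and A. Krikun, arXiv:1309.3362.

[14] B. L. Ioffe, Nucl. Phys. B 188, 317 (1981); K.-C. Yang, W.-Y. P. Hwang, E. M. Henley and L. S. Kisslinger, Phys. Rev. D 47, 3001 (1993).

[15] A. Cherman, T. D. Cohen and E. S. Werbos, Phys. Rev. C 79, 045203 (2009).

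[16] I. M. Gelfand and B. M. Levitan, Dokl. Akad. Nauk SSSR 88, 593 (1953); for regular Dirac systems see B. M. Levitan and I. S. Sargsjan, *Sturm–Liouville and Dirac Operators* (Kluwer, 1991).

[17] J. Goldstone and F. Wilczek, Phys. Rev. Lett. 47, 986 (1981).

[18] M. Abramowitz and I. A. Stegun, *Handbook of Mathematical Functions*, Eq. 13.5.16.

[19] D. K. Hong, H.-C. Kim, S. Siwach and H.-U. Yee, JHEP 11 (2007) 036.
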